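# A short proof of the hyperbolic lower bound for the barcode entropy of relative symplectic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ahn's theorem that the barcode entropy of $SH_M(K)$ is at least the topological entropy of any compact hyperbolic set of the Reeb flow on $\partial K$. The crossing energy estimate is proved here, by applying one first-variation identity three times. We also show that the theorem requires non-contractible orbits to be included.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic manifold with $\omega|_{\pi_2(M)}=0$. Let $(K,\lambda)\subset M$ be a Liouville domain whose boundary $\Sigma$ is incompressible, that is, $\pi_1$-injective in $M$. Put $\alpha=\lambda|_\Sigma$, with Reeb field $R$ and Reeb flow $\varphi^t$.

The action filtration makes Varolgunes' relative symplectic cohomology $SH_M(K)$ [V] a persistence module [A1, A2]. Let $b_\epsilon(\sigma)$ be the number of bars longer than $\epsilon$ in its truncation at $\sigma$. Its barcode entropy is
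$$\hbar(SH_M(K))=\lim_{\epsilon\to0}\limsup_{\sigma\to\infty}\tfrac1\sigma\log^+b_\epsilon(\sigma).$$
All logarithms have base 2.

**Theorem 1** (Ahn [A2]). *For every compact hyperbolic invariant set $V\subset\Sigma$,*
$$h_{\rm top}(\varphi^t|_V)\le\hbar(SH_M(K)).$$

We assume neither that $\alpha$ is nondegenerate nor that $V$ is locally maximal. We deduce Theorem 1 from a bound at finite action. For a set $\mathcal C$ of free homotopy classes of loops in $M$, let $b^{\mathcal C}_\epsilon$ count the bars of the summand generated by orbits in these classes.

**Theorem 2.** *For every compact hyperbolic invariant set $V$ there is $\epsilon>0$ such that, for all $\sigma\ge1$ and all $\mathcal C$,*
$$b^{\mathcal C}_{\epsilon/2}(\sigma+4\epsilon)\ \ge\ \#\{\text{prime closed orbits in }V\text{ with class in }\mathcal C\text{ and period in }[\sigma,\sigma+\epsilon)\}.$$

### Which orbits are used

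The Floer complex in [A2] is introduced with contractible orbits, but the proof there counts all closed orbits in $V$. Theorem 1 must be read with all free homotopy classes, because it is false otherwise.

Indeed, let $Y$ be a closed complex hyperbolic surface, let $M=Y\times\overline Y$, and let $K$ be a small disc cotangent bundle around the diagonal. Then $\pi_2(M)=0$, and $\pi_1(\Sigma)=\pi_1(Y)$ injects into $\pi_1(M)$. The Reeb flow is an Anosov geodesic flow with positive entropy and no contractible closed orbit. So the contractible summand is constant at positive action, and its barcode entropy is zero.

Section 2 defines the non-contractible summands with no extra hypothesis on $(M,K)$. By Theorem 2, our proof also gives Theorem 1 for the contractible summand alone whenever the closed orbits near $V$ are contractible in $M$.

### Previous proofs

Çineli, Ginzburg and Gürel [CGG] proved the analogous bound for Hamiltonian diffeomorphisms. With Mazzucchelli, they proved it for the symplectic homology of a Liouville domain [CGGM2]. That proof rests on a crossing energy theorem, which in turn rests on a theorem locating Floer cylinders for Hamiltonians $h(r)$ with $h'''\ge0$ [CGGM1, Theorem 6.1]. Their survey [CGGM3] describes the Reeb case as considerably more involved than the Hamiltonian one.

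The only previous proof for $SH_M(K)$ that I know is Ahn's. It shows that the "upper" orbits form a subcomplex which vanishes after completion, analyses the continuation matrices on the "lower" orbits, and reduces to a single Hamiltonian. It then invokes the crossing energy theorem for a locally maximal hyperbolic set.

### What is new

1. **A short proof of the crossing energy estimate** (Proposition 5). One almost conserved quantity, used in Step 4, replaces the location theorem. Neither a condition on $h'''$ nor a monotonicity lemma is needed.
2. **No computation of the direct limit.** Our estimate also applies to continuation cylinders, and it is uniform in how steep the Hamiltonian is outside $K$. It therefore suffices to sandwich one term of the defining sequence between two Hamiltonians. This replaces the analysis in Section 3 of [A2].
3. **No approximation by locally maximal sets.** Closed orbits near $V$ are counted directly from the closing lemma.

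The strategy of treating the loops of a low-energy cylinder as pseudo-orbits, and then using shadowing and expansivity, comes from [GG, CGG]. Auxiliary action functionals built from forms $f(r)\alpha$ appear in [CFP]. Step 2 is a form of the no-escape lemma of [AS]. Counting closed orbits by closing up separated segments goes back to Bowen [Bo].

## 2. Setting and standard facts

### Conventions

The Liouville flow gives a collar $[\frac14,1+3\eta]\times\Sigma\subset M$ on which $\lambda=r\alpha$ and $\Sigma=\{r=1\}$. Let $K^+$ be the union of $K$ and this collar. Functions of $r$ are extended by constants on both sides.

We use $\omega(X_H,\cdot)=-dH$, so that $X_{h(r)}=h'(r)R$. The action of a loop is
$$\mathcal A_H(x)=\int x^*\lambda-\int_0^1H(t,x(t))\,dt .$$
For a contractible loop in $M$, the first term means the area of a capping disc. The two meanings agree for contractible loops in $K^+$, because incompressibility makes $K^+$ $\pi_1$-injective in $M$.

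A *monotone homotopy* $H_s$ satisfies $\partial_sH_s\le0$ and is independent of $s$ near $\pm\infty$. It may be constant. A *cylinder* is a solution $u:\mathbb R\times S^1\to M$ of
$$\partial_tu-X_{H_s}(u)=J\partial_su,\qquad E(u):=\iint\big(|\partial_su|^2-\partial_sH_s(u)\big)\,ds\,dt<\infty .$$
Along suitable sequences $s\to\pm\infty$, the loops $u_s=u(s,\cdot)$ converge in $W^{1,2}$ to 1-periodic orbits $x_\pm$. We call any such limits *ends* of $u$. Floer's maps send $x_+$ to $x_-$.

If the loops $u_s$ are contractible, or if $u$ lies in $K^+$, Stokes' theorem gives
$$E(u)=\mathcal A(x_+)-\mathcal A(x_-).\tag{1}$$
The conventions of [A2] are obtained by reversing $s$, $t$ and the sign of the action.

Identity (1) is what provides the action filtration, so **in non-contractible classes only cylinders contained in $K^+$ are counted**. In these classes we take, as in [A2], Hamiltonians that are constant near $\partial K^+$ and outside $K^+$. We take $J$ *cylindrical* near $\partial K^+$, meaning that $J\ker\alpha=\ker\alpha$ and $J(r\partial_r)=R$.

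By the maximum principle, the counted cylinders stay away from $\partial K^+$. They therefore form open and closed parts of the compactified moduli spaces, and Floer's constructions apply to them. This convention omits only cylinders that violate (1), as the computation of Step 2 below shows when the cutoff is placed near $\partial K^+$. In the contractible class nothing is omitted.

### The persistence module

Let $CF^{<a}(H)$ be the Floer complex over $\mathbb Q$ spanned by orbits of action less than $a$. For $I=[a,b)$, put $CF^I=CF^{<b}/CF^{<a}$, with homology $HF^I$.

Fix nondegenerate Hamiltonians $G_1\le G_2\le\cdots$ that are negative on $K$, tend to $0$ on $K$, and tend to $\infty$ off $K$. Let $\Lambda_0\subset\Lambda$ be the Novikov ring and field in a variable $q$. By (1), weighting each cylinder by $q^{E(u)}$ gives the complex
$$\bigoplus_{\mathcal A(x)<a}\Lambda_0\,q^{\mathcal A(x)}x\ \subset\ CF^{<a}(G_k)\otimes\Lambda .$$
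Take the direct limit in $k$, complete $q$-adically, and tensor with $\Lambda$. Call the result $\widehat C^{<a}$.

The persistence module $SH_M(K)$ is $a\mapsto SH^a:=H(\widehat C^{<a})$, written $SH_M^{>-a}(K;\Lambda)$ in [A2]. The rank of $SH^a\to SH^{a'}$ is the number of bars containing $[a,a']$. We also put
$$W^I=\varinjlim_kHF^I(G_k).$$

### Facts quoted from Floer theory

**(F1) The usual package** [Sa, Gi].

- Regular data are dense.
- The continuation maps $HF^I(H)\to HF^{I+c}(H')$, for $H\le H'$ and $c\ge0$, are functorial and independent of the monotone homotopy.
- The action spectrum is closed and nowhere dense. If the endpoints of $I$ avoid it, $HF^I(H)$ is defined for degenerate $H$ by any sufficiently small perturbation.
- Since $\omega|_{\pi_2(M)}=0$, cylinders of bounded energy for convergent data have $C^\infty_{\rm loc}$-convergent subsequences.

**(F2) Mean value inequality** [Sa, §1.5]. For fixed $(H,J)$ there are $c,C>0$ with the following property. If $w$ solves Floer's equation on a disc $D$ of radius $\varrho\le\frac12$ centred at $z$, and $\iint_D|\partial_sw|^2<c$, then
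$$|\partial_sw(z)|^2\le C\varrho^{-2}\iint_D|\partial_sw|^2+C\varrho^2 .$$

**(F3) Local Floer homology** ([Fl], [CFHW], and [BO] for signs). Let $S$ be the circle of 1-periodic orbits of $h(r)$ over a prime nondegenerate Reeb orbit, at a level where $h''>0$. Let $\mathcal N$ be a small closed $C^0$-neighbourhood of $S$ in the loop space. For small regular perturbations of the data, the orbits and cylinders in $\mathcal N$ form a complex with homology $H_*(S^1;\mathbb Q)$. For a homotopy through such small perturbations, the continuation cylinders in $\mathcal N$ induce an isomorphism.

### Facts quoted from dynamics

See [KH, Chapters 3, 17, 18] and [FH]. Give $\Sigma$ a metric with $|R|=1$. A *$\delta$-orbit* is a $C^1$ curve $c:\mathbb R\to\Sigma$ with $|\dot c-R|<\delta$. An orbit $\gamma$ *$\nu$-shadows* $c$ if there is a $\nu$-Lipschitz function $e$ with $d(c(t),\gamma(t+e(t)))<\nu$ for all $t$. Let $V$ be a compact hyperbolic invariant set.

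**(D1)** The maximal invariant subset $V'$ of a small closed neighbourhood of $V$ is hyperbolic. Closed orbits in a compact hyperbolic set are nondegenerate, and only finitely many have period below a given bound.

**(D2) Shadowing and closing.** There is a neighbourhood $U$ of $V$ with the following property. For each $\nu\in(0,1)$ there is $\delta>0$ such that every $\delta$-orbit in $U$ is $\nu$-shadowed by an orbit. If the $\delta$-orbit has period $\ell\ge1$, the orbit can be taken closed, of period at most $(1+\nu)\ell$.

**(D3) Expansivity.** There is $\nu_0\in(0,1)$ with the following property. If an orbit, reparametrized by an increasing homeomorphism of $\mathbb R$, stays $\nu_0$-close to an orbit $\gamma\subset V$, then it is a time shift of $\gamma$.

**(D4)** The entropy $h_{\rm top}(\varphi^t|_V)$ equals the entropy of $\varphi^1|_V$ on its nonwandering set.

## 3. The crossing energy estimate

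### Two lemmas

**Lemma 3.** *There is $\delta>0$, depending only on $V$ and the flow, with the following property. Let $c_0,\dots,c_m$ be $\delta$-orbits such that consecutive ones are uniformly $\delta$-close. Suppose that $c_0$ and $c_m$ are linear reparametrizations of orbits $\gamma\subset V$ and $\gamma'$. Then $\gamma'$ is a time shift of $\gamma$.*

*Proof.* Choose $\nu<\nu_0/3$ so that the $2\nu$-neighbourhood of $V$ lies in $U$, and take $\delta<\nu$ as in (D2). Then $\gamma$ $\nu$-shadows $c_0$.

Suppose that $\gamma$ $\nu$-shadows $c_i$. Then $c_{i+1}$ lies in $U$, so some orbit $\nu$-shadows it. After reparametrization that orbit is $3\nu$-close to $\gamma$, so it is a time shift of $\gamma$ by (D3). By induction $\gamma$ $\nu$-shadows $c_m$, and (D3) applies once more. ∎

**Lemma 4 (the identity).** *Let $u$ be periodic in $t$ and solve $\partial_tu-\tau_s(r)R=J\partial_su$, where $\tau_s$ vanishes off the collar. Let $\beta$ be a 1-form equal to $f(r)\alpha$ on the collar, and let $g(r)$ satisfy $g'=f'\tau_s$ for all $s$. Put*
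$$B(x)=\int\big(\beta(\dot x)-g(x)\big)\,dt .$$
*Then*
$$\frac d{ds}B(u_s)=\int d\beta(\partial_su,J\partial_su)\,dt .$$

*Proof.* We have $dg=f'\tau_s\,dr=d\beta(\cdot,\tau_sR)$. Hence the derivative equals $\int d\beta(\partial_su,\partial_tu-\tau_sR)\,dt$. ∎

Call $J$ *split* if, on the collar, it preserves $\ker\alpha$, is $d\alpha$-compatible there, and sends $\partial_r$ to a positive multiple of $R$. Then $A_1=(dr\wedge\alpha)(v,Jv)$ and $A_2=d\alpha(v,Jv)$ are nonnegative, and
$$|v|^2=A_1+rA_2,\qquad d(f\alpha)(v,Jv)=f'A_1+fA_2.\tag{2}$$
So $|d(f\alpha)(v,Jv)|\le C|v|^2$, with $C$ depending on $f$ but **not on the split $J$**.

### The Hamiltonians

Fix the following once and for all:

- a compatible $J_0$ on $M$ that is cylindrical on the collar;
- a cutoff $\chi(r)$ supported in $(\frac14,1+3\eta)$ and equal to $1$ on $[\frac12,1+2\eta]$;
- a smooth nondecreasing function $\theta(r)$ on $K$, with $\theta=0$ for $r\le\frac12$, $\theta=2$ near $r=1$, and $\theta'>0$ wherever $0<\theta<2$.

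Let $\sigma\ge1$ and $\epsilon\in(0,1)$. Choose a diffeomorphism $\psi$ of $M$ that changes only $r$, is supported in $\{\frac14<r<1+\eta\}$, and maps $[\frac12,1]$ onto $[1-\frac{\epsilon}{4\sigma},1]$. Then $J=\psi_*J_0$ is split and $\omega$-compatible.

Call $H=h(r)$, with slope $\tau=h'$, a *profile* if:

- on $K$, we have $\tau=\sigma\,\theta\circ\psi^{-1}$ and $-\epsilon<H<0$;
- $\tau\ge2\sigma$ on $[1,1+\eta]$, and $\tau$ is nonincreasing for $r\ge1+\eta$ and zero for $r\ge1+2\eta$.

Profiles exist, since the prescribed slope makes $H$ vary by at most $\epsilon/2$ on $K$. No upper bound on $\tau$ is imposed outside $K$.

A nonconstant 1-periodic orbit at level $r$ covers a Reeb orbit of period $T=\tau(r)$. Its action $\mathcal A=rT-h(r)$ satisfies
$$T-\mathcal A=h(r)+(1-r)T=h(1)+\int_1^r\big(\tau(r')-T\big)\,dr' .$$
For $r\le1$, this lies in $[h(r),h(1)]$ by convexity. If $r\ge1$ and $T\le\frac32\sigma$, then $r>1+\eta$, the integrand is nonnegative, and it is at least $\sigma/2$ on $[1,1+\eta]$. Hence
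$$
\begin{aligned}
0<\mathcal A-T&<\epsilon&&\text{if }r\le1,\\
\mathcal A-T&<\epsilon-\eta/2&&\text{if }r\ge1\text{ and }T\le\tfrac32\sigma .
\end{aligned}\tag{3}
$$

Let $\Gamma$ be the finite set of prime closed orbits in $V$ with period in $[\sigma,\sigma+\epsilon)$. Each $\gamma\in\Gamma$ gives a circle $S_\gamma$ of 1-periodic orbits in $K$ that traverse $\gamma$ once. At that level $h''>0$, and by (3) the action lies in $(\sigma,\sigma+2\epsilon)$.

**Proposition 5.** *For small $\epsilon>0$, the following holds for all $\sigma\ge1$. Let $H_s$ be a monotone homotopy of profiles that is independent of $s$ on $K$. Let $u$ be a cylinder for $(H_s,J)$ satisfying (1), with $E(u)\le4\epsilon$ and with an end in $S_\gamma$ for some $\gamma\in\Gamma$. Then $\partial_su\equiv0$.*

*Proof.* Throughout, $C$ denotes constants independent of $\sigma$, $\epsilon$, $\psi$, $H_s$ and $u$. Let $x_\pm$ be ends of $u$, one of them in $S_\gamma$. Let $T_\pm$ be their Reeb periods, taken to be $0$ for a constant orbit.

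**Step 1: both ends lie in the interior of $K$.** Apply Lemma 4 with $\beta=\chi\alpha$ and $g=0$. This is allowed because $\chi'\tau_s=0$. We have $B(x_\pm)=T_\pm$, so (2) gives
$$|T_+-T_-|\le CE(u)\le C\epsilon.\tag{4}$$
By (1) and (4), the periods and actions of both ends are within $C\epsilon$ of $\sigma$. For small $\epsilon$, both ends are therefore nonconstant with $T_\pm\le\frac32\sigma$, and the second line of (3) excludes $r\ge1$.

**Step 2: $u$ lies in $K$.** Choose a nonincreasing cutoff $\zeta(r)$ that equals $1$ up to the levels of both ends and vanishes for $r\ge1$. Apply Lemma 4 with $\beta=\zeta\lambda$, normalizing $g$ so that $g=H_s$ where $\zeta=1$. This is allowed because $H_s$ is independent of $s$ on $K$. Then $B(x_\pm)=\mathcal A(x_\pm)$.

The function $f=r\zeta$ satisfies $f'\le1$ and $f\le r$. By (2), $d\beta(v,Jv)\le|v|^2$ on $K$, while $d\beta=0$ off $K$. Using (1), we get
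$$\iint|\partial_su|^2\le E(u)=B(x_+)-B(x_-)\le\iint_{u^{-1}(K)}|\partial_su|^2 .$$
So $\partial_su=0$ wherever $u\notin K$. A line $s\mapsto u(s,t)$ that met $M\setminus K$ would thus be constant, contradicting Step 1.

**Step 3: pass to a fixed equation.** Put $w(s,t)=\psi^{-1}(u(s/\sigma,t/\sigma))$. Then $w:\mathbb R\times\mathbb R/\sigma\mathbb Z\to K$ solves
$$\partial_tw-\theta(r)R=J_0\partial_sw .$$
This is Floer's equation for $J_0$ and a fixed Hamiltonian $F$ with $F'=\theta$ on $K$. Norms now refer to $J_0$.

Let $r_\pm\le1$ be the levels of the ends of $w$, so that $\sigma\theta(r_\pm)=T_\pm$. By Stokes' theorem, the monotonicity of $\theta$, and (4),
$$\iint|\partial_sw|^2=\sigma\big[r\theta-F\big]_{r_-}^{r_+}=\sigma\int_{r_-}^{r_+}r\,\theta'(r)\,dr\le|T_+-T_-|\le C\epsilon.\tag{5}$$
Now (F2) with $\varrho=\epsilon^{1/4}$ gives, everywhere,
$$|\partial_tw-\theta R|=|\partial_sw|\le C\epsilon^{1/4}.\tag{6}$$

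**Step 4: the speed $\theta(w)$ stays close to $1$.** Apply Lemma 4 to $w$ with
$$\beta=f\alpha,\qquad f=2(\theta-1)\chi,\qquad g=f\theta-(\theta-1)^2 .$$
Here $g'=f'\theta$ because $\chi\theta'=\theta'$. By the equation for $w$,
$$B(w_s)=\int_0^\sigma\Big((\theta(w)-1)^2+\beta(J_0\partial_sw)\Big)\,dt .$$
At the ends, $B=(T_\pm-\sigma)^2/\sigma\le C\epsilon$. Lemma 4 and (5) then give $B(w_s)\le C\epsilon$ for every $s$.

Since $|\beta|\le C|\theta-1|$, we have
$$|\beta(J_0\partial_sw)|\le\tfrac12(\theta(w)-1)^2+C|\partial_sw|^2 .$$
Integrating over any unit interval in $s$ and using (5) again, we obtain
$$\int_{s_0}^{s_0+1}\!\!\int_0^\sigma(\theta(w)-1)^2\,dt\,ds\le C\epsilon .$$
By (6), the function $\theta\circ w$ is $C$-Lipschitz. If $|\theta(w)-1|=m\le1$ at some point, then $|\theta(w)-1|\ge m/2$ on a disc of radius $m/(2C)\le\frac12$. Hence $m^4\le C\epsilon$, that is,
$$|\theta(w)-1|\le C\epsilon^{1/4}\quad\text{everywhere.}\tag{7}$$

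**Step 5: conclusion.** Let $\delta$ be as in Lemma 3. For small $\epsilon$, (7) shows that $w$ stays in $(\frac12,1]\times\Sigma$. By (6) and (7), the loops $w_s$ and the two ends project to $\delta$-orbits in $\Sigma$.

Finitely many of these projections form a chain as in Lemma 3 from one end to the other. So both ends cover $\gamma$. Since $\gamma$ is prime, $T_+-T_-$ is an integer multiple of its period, which is at least $1$. By (4), $T_+=T_-$. Then (5) gives $\partial_sw\equiv0$. ∎

## 4. Proof of Theorem 2

The completion enters only through the following algebraic lemma.

**Lemma 6.** *For $a<a'<b<b'$,*
$$\operatorname{rk}_{\mathbb Q}\big(W^{[a,b)}\to W^{[a',b')}\big)\le\operatorname{rk}_\Lambda\big(SH^a\to SH^{a'}\big)+\operatorname{rk}_\Lambda\big(SH^b\to SH^{b'}\big).$$

*Proof.* Define $\widehat C^I$ from $CF^I$ in the same way as $\widehat C^{<a}$. The sequence
$$0\to\widehat C^{<a}\to\widehat C^{<b}\to\widehat C^{[a,b)}\to0$$
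is exact. Indeed, direct limits of free modules are flat, so exactness survives reduction modulo each power of $q$. It survives the inverse limit because the transition maps are onto.

In a bounded window $I$, the weights $q^{\mathcal A(x)}$ lie between two fixed powers of $q$, so they do not affect $\widehat C^I$. Thus $\widehat C^I$ consists of the series $\sum v_iq^{\lambda_i}$ with $v_i\in\varinjlim CF^I(G_k)$ and $\lambda_i\to\infty$, and the differential acts on coefficients. Its homology consists of such series with coefficients in $W^I$. It therefore suffices to bound the rank of $H(\widehat C^{[a,b)})\to H(\widehat C^{[a',b')})$.

Let $Z$ be the kernel of $H(\widehat C^{[a,b)})\to SH^a\to SH^{a'}$, where the first arrow is the connecting map. Its codimension is at most the first rank on the right.

If $z\in\widehat C^{<b}$ represents a class in $Z$, then $dz=dy$ for some $y\in\widehat C^{<a'}$. The cycle $z-y\in\widehat C^{<b}$ has the same image as $z$ in $\widehat C^{[a',b')}$. So the image of $Z$ lies in the image of $SH^b\to SH^{b'}\to H(\widehat C^{[a',b')})$, whose dimension is at most the second rank. ∎

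*Proof of Theorem 2.* Both sides are additive in $\mathcal C$, so we may treat the contractible class and the non-contractible classes separately. Restrict all complexes, and the set $\Gamma$, to the classes in $\mathcal C$. Take $\epsilon$ from Proposition 5 and put $I=[\sigma-2\epsilon,\sigma+2\epsilon)$.

**The sandwich.** Choose a profile $H_0$. After adding a small constant, we may assume that its action spectrum avoids the endpoints of $I$. Then $P=HF^I(H_0)$ is finite-dimensional. By compactness, $H_0<G_k$ for large $k$. Fix $k$ so large that, in addition, $P\to HF^{I+\epsilon}(G_k)$ and $P\to W^{I+\epsilon}$ have the same kernel.

We have $G_k<0$ on $K\cup\{r\le1+\eta'\}$ for some $\eta'\in(0,\eta)$. Add to $H_0$ a nondecreasing function of $r$ that vanishes on $K$ and is a large constant for $r\ge1+\eta'$. This gives a profile $H_1\ge H_0$ with
$$H_0<G_k<H_1+\epsilon .$$
Let $H_s$ be a monotone homotopy between $H_0$ and $H_1$ through convex combinations. It consists of profiles and is independent of $s$ on $K$.

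Perturb $(H_s,J)$ slightly to regular data, keeping the notation. Monotonicity is preserved by adding a small decreasing function of $s$. By (F1), the resulting continuation map factors as
$$\Phi:\ P\longrightarrow HF^{I+\epsilon}(G_k)\longrightarrow HF^{I+\epsilon}(H_1+\epsilon)=HF^{I+2\epsilon}(H_1).$$
The map $P\to W^{I+\epsilon}$ factors through $W^I$. By the choice of $k$, it follows that
$$\operatorname{rk}\Phi\le\operatorname{rk}\big(W^I\to W^{I+\epsilon}\big).\tag{8}$$

**The rank of $\Phi$.** Choose disjoint neighbourhoods $\mathcal N_\gamma$ of the circles $S_\gamma$ as in (F3), containing no other unperturbed orbits. By (1), every cylinder counted by $\Phi$, or by the differentials of $CF^I(H_0)$ and $CF^{I+2\epsilon}(H_1)$, has energy less than $4\epsilon$. We claim that, for a small enough perturbation, any such cylinder with an end in $\mathcal N_\gamma$ stays in $\mathcal N_\gamma$.

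Suppose not, and take counterexamples $u^n$ for perturbations tending to zero. Translate them so that $u^n(0,\cdot)\in\partial\mathcal N_\gamma$ and the half-cylinder towards the given end stays in $\mathcal N_\gamma$. By (F1), a subsequence converges to a cylinder $u$ for the unperturbed $H_0$, for $H_1$, or for a translate of $H_s$.

The limit has contractible loops or lies in $K^+$, so it satisfies (1). It has an end in $S_\gamma$, and $E(u)\le4\epsilon$ by Fatou's lemma. But $u(0,\cdot)\in\partial\mathcal N_\gamma$, contradicting Proposition 5. This proves the claim.

The orbits in $\mathcal N_\gamma$ have action in $(\sigma,\sigma+2\epsilon)$, which is contained in both $I$ and $I+2\epsilon$. By the claim, the local complexes are direct summands of both window complexes, and the continuation map is block diagonal. By (F3), each local block has rank $2$ on homology. Hence $\operatorname{rk}\Phi\ge2|\Gamma|$.

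**Counting bars.** By (8) and Lemma 6,
$$2|\Gamma|\le\operatorname{rk}\big(SH^{\sigma-2\epsilon}\to SH^{\sigma-\epsilon}\big)+\operatorname{rk}\big(SH^{\sigma+2\epsilon}\to SH^{\sigma+3\epsilon}\big).$$
Each rank counts bars containing an interval of length $\epsilon$ below $\sigma+4\epsilon$. So each is at most $b^{\mathcal C}_{\epsilon/2}(\sigma+4\epsilon)$. ∎

## 5. Proof of Theorem 1

Let $V'$ be as in (D1), and let $p(\sigma)$ be the number of prime closed orbits in $V'$ of period at most $\sigma$.

**Lemma 7.** $\ \limsup_{\sigma\to\infty}\frac1\sigma\log^+p(\sigma)\ge h_{\rm top}(\varphi^t|_V)$.

*Proof.* We may assume that the entropy is positive. Let $0<\mu<h_{\rm top}(\varphi^t|_V)$. By (D4), there are $\rho\in(0,1)$ and infinitely many $n$ for which the nonwandering set of $\varphi^1|_V$ contains an $(n,5\rho)$-separated set $Z_n$ with $|Z_n|\ge2^{\mu n}$.

Fix $\nu<\rho/2$ so small that the $2\nu$-neighbourhood of $V$ lies in $U$ and in the neighbourhood defining $V'$. Take $\delta$ from (D2).

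*Closing up.* Cover $V$ by relatively open sets $O_1,\dots,O_m$ of very small diameter. Draw an arrow $i\to j$ when $\varphi^1(O_i)$ meets $O_j$.

Let $x\in Z_n$, with $x\in O_i$ and $\varphi^n(x)\in O_j$. Since $x$ is nonwandering, some point of $O_i\cap\varphi^{-n}(O_j)$ returns to $O_i$ after more than $n$ steps. So there is a path from $j$ to $i$, and hence one of length at most $m$.

Append the corresponding unit orbit segments to $\varphi^{[0,n]}(x)$ and smooth out the jumps. If the cover is fine enough, independently of $n$, this gives a $\delta$-orbit of period between $n$ and $n+m$. It is $\nu$-close to $V$ throughout, and $\nu$-close to $\varphi^t(x)$ on $[0,n]$.

By (D2), there are a prime closed orbit $\gamma_x\subset V'$ of period at most $(1+\nu)(n+m)$ and a $\nu$-Lipschitz function $e_x$ such that
$$d\big(\varphi^t(x),\gamma_x(t+e_x(t))\big)<2\nu\qquad(0\le t\le n).$$
Fixing an origin on each closed orbit, we can arrange $0\le e_x(0)\le2(n+m)$.

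*Multiplicity.* Record the integers $\lfloor e_x(t)/\rho\rfloor$ at the multiples $t$ of $\rho/\nu$ in $[0,n]$. Consecutive entries differ by at most $1$, so there are at most $O(n)\,3^{\nu n/\rho}$ possible records.

Suppose that $x,y\in Z_n$ have the same closed orbit and the same record. Then $|e_x-e_y|\le3\rho$ on $[0,n]$. Hence $d(\varphi^tx,\varphi^ty)<3\rho+4\nu<5\rho$ there, which forces $x=y$. Therefore
$$p\big((1+\nu)(n+m)\big)\ge\frac{2^{\mu n}}{O(n)\,3^{\nu n/\rho}} .$$
The growth rate of $p$ is thus at least $(\mu-\frac\nu\rho\log3)/(1+\nu)$. Let $\nu\to0$, and then let $\mu$ tend to the entropy. ∎

Finally, apply Theorem 2 to $V'$ and sum over the period windows $[1+j\epsilon,\,1+(j+1)\epsilon)$. Since $b_{\epsilon/2}$ is nondecreasing,
$$p(\sigma)\le p(1)+\Big(\frac\sigma\epsilon+1\Big)\,b_{\epsilon/2}(\sigma+4\epsilon).$$
Together with Lemma 7, this gives
$$h_{\rm top}(\varphi^t|_V)\le\limsup_{\sigma\to\infty}\tfrac1\sigma\log^+b_{\epsilon/2}(\sigma)\le\hbar(SH_M(K)).\qquad∎$$
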